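\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\shEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator*{\colim}{colim}

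\title{Fourier--Mukai partners of graphs and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two spaces form a \emph{Fourier--Mukai (FM) pair} when their $\infty$-categories of $\mathrm D(\ZZ)$-valued sheaves are equivalent. Harr has recently asserted that graphs, finite type surfaces and the $3$-sphere have no FM partners among locally compact polyhedra other than themselves. We show that this is false for punctured surfaces: the thrice-punctured sphere and the once-punctured torus form an FM pair. We then give a short proof of everything that is true in the assertion. Graphs, compact surfaces and the $3$-sphere are determined by their categories of sheaves. The category of a connected finite type surface remembers exactly its Euler characteristic, its number of boundary circles, whether it is orientable, and whether it is compact. The counterexamples come from a Fourier transform on the real line. The positive results come from matching constant and dualizing sheaves across an equivalence.
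\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\begin{quote}\footnotesize
Things are seldom what they seem,\\
Skim milk masquerades as cream.\\
\hphantom{space}--- \textit{H.M.S.~Pinafore}, W.~S.~Gilbert
\end{quote}

This note concerns a problem raised by Harr \cite{Harr}.
\begin{ques}
Which features of a space survive in its derived category of sheaves once the tensor product is forgotten?
\end{ques}
Call $(X,Y)$ an \emph{FM pair} if $\Shv(X;\ZZ)\simeq\Shv(Y;\ZZ)$ as $\infty$-categories. By a \emph{polyhedron} we mean a locally compact space that admits a triangulation. The main theorem of \cite{Harr}, a topological analog of the reconstruction theorem of Bondal and Orlov \cite{BO}, is the following.
\begin{assertion}[{Harr \cite[Thm~C]{Harr}}]
Let $(X,Y)$ be an FM pair of polyhedra, with $X$ second-countable. If $X$ is \textup{(i)} one-dimensional, \textup{(ii)} a finite type surface, or \textup{(iii)} the $3$-sphere, then $Y$ is homeomorphic to $X$.
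\end{assertion}
Our aim is to simplify its proof. \emph{The assertion cannot be proved as it stands, because case \textup{(ii)} is false.} We prove it for every $X$ for which it is true, and we disprove it for every other $X$.

\subsection{Statement of results}
We begin with the counterexamples. Write $b(X)$ for the number of boundary circles of a surface $X$.
\begin{mainthm}\label{A}
Let $X$ and $Y$ be connected non-compact finite type surfaces, both orientable or both non-orientable. If $\chi(X)=\chi(Y)$ and $b(X)=b(Y)$, then $(X,Y)$ is an FM pair. In particular, the thrice-punctured sphere and the once-punctured torus form an FM pair.
\end{mainthm}
So no invariant of $\Shv(X;\ZZ)$ counts the ends of $X$. Remark~\ref{rmk:error} locates the step of \cite{Harr} that fails.

The second result is due to Harr, and we give a shorter proof of it. Let $\omega_X$ be the dualizing sheaf over a field $k$, and let $X^\circ\subseteq X$ be the open set of points near which $\omega_X$ is invertible.
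\begin{mainthm}[{\cite[Thm~B]{Harr}}]\label{B}
Let $X$ be a polyhedron. A sheaf $F\in\Shv(X;k)$ is supported on $X^\circ$ if and only if
\begin{equation}\label{eq:regular}
\omega_X\otimes-\colon\Hom(F,G)\longrightarrow\Hom(\omega_X\otimes F,\omega_X\otimes G)
\end{equation}
is an equivalence for every $G\in\Shv(X;k)$.
\end{mainthm}

The corrected reconstruction theorem is as follows.
\begin{mainthm}\label{C}
Let $(X,Y)$ be an FM pair of polyhedra.
\begin{enumerate}[label=(\roman*)]
\item If $\dim X\leq1$, then $Y$ is homeomorphic to $X$.
\item If $X$ is a finite type surface, then so is $Y$, and there is a bijection between their components that preserves $\chi$, $b$, orientability and compactness. In particular, $Y$ is homeomorphic to $X$ if $X$ is compact.
\item If $X=S^3$, then $Y$ is homeomorphic to $S^3$.
\end{enumerate}
\end{mainthm}
Theorem~\ref{A} shows that (ii) is sharp. Together the two theorems give:
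\begin{cor}\label{cor:rigid}
A finite type surface is determined among polyhedra by its category of sheaves if and only if each of its non-compact components satisfies $\chi+b\geq0$.
\end{cor}

Apart from elementary sheaf theory and the classification of surfaces, our proof of Theorem~\ref{C} has two inputs. One is the description of functors by kernels. The other, needed only in (iii), is the Poincar\'e conjecture. Both are used in \cite{Harr} as well. The proof there also calls on Tate--Hochschild cohomology, Efimov's computation of localizing invariants, the classification of compact sheaves, geometrization together with Hempel's residual finiteness theorem, and Barwick's theorem of the heart. We use none of these, and we assume no result of \cite{Harr}.

\subsection{Attribution}
Several ideas come from \cite{Harr}: the use of the Serre functor $\omega_X\otimes-$ in the manner of \cite{BO}, the condition \eqref{eq:regular}, the idea of testing it on points and arcs, and the list of data that determines a graph. Conjugating kernels by an equivalence is the standard way of proving that canonical rings are derived invariants \cite{Orlov}. Lemma~\ref{lem:local-systems} combines the thickened diagonals of \cite{PS}, Clausen's notion of a compact morphism \cite{KNP}, and Grothendieck's view of a connection as an isomorphism near the diagonal.

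The transform in Section~\ref{sec:pairs} is modeled on the Fourier--Sato transform \cite[\S3.7]{KS}. Unlike Tamarkin's non-conic version \cite{Tamarkin}, it needs no extra variable. Its existence was suggested by the translation symmetry of the Mayer--Vietoris strip of level set persistence \cite{BBF,BF}. We do not know of an earlier appearance of this kernel.

\section{Notation and terminology}
\begin{enumerate}[wide,itemsep=6pt,label=\Roman*.]
\item Categories are $\infty$-categories. For $R$ equal to $\ZZ$ or a field, $\Shv(X;R)$ is the category of $\mathrm D(R)$-valued sheaves on $X$. We write $\Hom$ for the mapping complex and $\Ext^*$ for its cohomology. The six operations, base change and the projection formula are used as in \cite{KS,Volpe}.
\item For $Z\subseteq X$ locally closed, $R_Z$ is the constant sheaf on $Z$ extended by zero. A sheaf is \emph{supported on $Z$} if its stalks outside $Z$ vanish. We write $\Delta$ for both the diagonal map and its image.
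\item Triangulations of polyhedra are locally finite. Hence equivalences of sheaves on a polyhedron are detected on stalks \cite[7.2.1.12, 7.2.3.6]{HTT}. A locally constant sheaf on a closed disc is constant \cite{HPT}.
\item Surfaces may have boundary. A surface has \emph{finite type} if it is obtained from a compact surface by deleting some of its boundary circles. The deleted circles are its \emph{punctures}.
\end{enumerate}

\section{Non-trivial FM pairs of surfaces}\label{sec:pairs}
A punctured surface is a plane with bands attached at infinity. A homeomorphism of the plane cannot permute the feet of the bands at will, but it can permute disjoint boxes in the interior at will. We construct an equivalence that turns feet into boxes.

\subsection{Recollection on kernels}
\begin{thm}[{\cite[Prop~3.2]{KSZ}; see also \cite{Zhang}}]\label{thm:kernels}
For locally compact Hausdorff spaces $X$ and $Y$, the assignment
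\[
K\longmapsto\Phi_K=p_{2!}(K\otimes p_1^*-)
\]
is an equivalence from $\Shv(X\times Y;R)$ to the category of $R$-linear colimit-preserving functors $\Shv(X;R)\to\Shv(Y;R)$.
\end{thm}
Base change and the projection formula give $\Phi_{\Delta_*M}\simeq M\otimes-$ and $\Phi_{K'}\Phi_K\simeq\Phi_{K*K'}$, where $K*K'=p_{13!}(p_{12}^*K\otimes p_{23}^*K')$.

\subsection{A Fourier transform on the line}
Put
\[
Q=\{(s,t)\in\RR^2\mid -1<st\leq1\},\qquad
Q'=\{(s,t)\in\RR^2\mid -1\leq st<1\}.
\]
\begin{prop}\label{prop:fourier}
We have $\ZZ_Q*\ZZ_{Q'}\simeq\ZZ_\Delta[-1]\simeq\ZZ_{Q'}*\ZZ_Q$.
\end{prop}
\begin{proof}
Let $Q_s=\{t\mid-1<st\leq1\}$. Then $Q_0=\RR$, and for $s\neq0$ the set $Q_s$ is the interval with endpoints $\pm1/s$ that contains $1/s$ but not $-1/s$. The stalk of $\ZZ_Q*\ZZ_{Q'}$ at $(s,u)$ is $\Gamma_c(Q_s\cap Q_{-u},\ZZ)$. If $s\neq u$, then one of $Q_s$ and $Q_{-u}$ is a half-open interval contained in the other, so this stalk vanishes.

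Thus $\ZZ_Q*\ZZ_{Q'}$ is the pushforward of its restriction to $\Delta$. By base change this restriction is $p_!\ZZ$, where $p\colon\{|st|<1\}\to\RR$ is the projection to $s$. The homeomorphism $(s,t)\mapsto(s,t/(1-|st|))$ identifies $p$ with the projection $\RR^2\to\RR$, so $p_!\ZZ\simeq\ZZ[-1]$. Changing the sign of the middle variable exchanges $Q$ and $Q'$, which gives the other convolution.
\end{proof}
So the kernel $\ZZ_Q$ defines an autoequivalence of $\Shv(\RR;\ZZ)$. It sends the skyscraper sheaf at $0$ to the constant sheaf. We apply it to the second coordinate of the plane. That is, we let $\mathcal F$ be the endofunctor of $\Shv(\RR^2;\ZZ)$ whose kernel is the constant sheaf on
\begin{equation}\label{eq:kernel}
\{((x,s),(x',t))\mid x=x',\ -1<st\leq1\}.
\end{equation}
By Proposition~\ref{prop:fourier} and the K\"unneth formula, $\mathcal F$ is an equivalence.

\subsection{Permuting bands}
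Let $E=(0,1)\times(1,\infty)$. For $1\leq i\leq m$, let $e_i\colon E\to\RR^2$ be the open embedding $e_i(x,t)=(x+2i,t)$.
\begin{lem}\label{lem:permute}
For every permutation $\sigma$ of $\{1,\dots,m\}$ there is an autoequivalence $\Theta$ of $\Shv(\RR^2;\ZZ)$ such that $e_i^*\Theta\simeq e_{\sigma(i)}^*$ for all $i$.
\end{lem}
\begin{proof}
Let $E'=(0,1)\times(-1,1)$, and define $\beta_i\colon E'\to\RR^2$ by $\beta_i(x,s)=(x+2i,s)$. If $(s,t)\in Q$ and $t>1$, then $|s|<1$. So the part of \eqref{eq:kernel} in $\RR^2\times e_i(E)$ lies in $\beta_i(E')\times e_i(E)$, and as a subset of $E'\times E$ it does not depend on $i$. Hence there is a single functor $\mathcal F_0\colon\Shv(E';\ZZ)\to\Shv(E;\ZZ)$ with
\[
e_i^*\mathcal F\simeq\mathcal F_0\,\beta_i^*\qquad\text{for all }i.
\]
The boxes $\beta_i(E')$ have disjoint compact closures. We can move them around one another by translations, keeping the closures disjoint, and extend the motion to an isotopy of the plane. This gives a homeomorphism $h$ of $\RR^2$ with $h\beta_i=\beta_{\sigma(i)}$ for all $i$. Put $\Theta=\mathcal Fh^*\mathcal F^{-1}$. Then
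\[
e_i^*\Theta\simeq\mathcal F_0\beta_i^*h^*\mathcal F^{-1}
\simeq\mathcal F_0\beta_{\sigma(i)}^*\mathcal F^{-1}
\simeq e_{\sigma(i)}^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $b=b(X)$ and $r=1-\chi(X)-b$. If $X$ has genus $g$ and $n\geq1$ punctures, then
\begin{equation}\label{eq:r}
r=2g+n-1\ \text{ (orientable)},\qquad r=g+n-1\ \text{ (non-orientable)}.
\end{equation}
If $r=0$, then $X$ and $Y$ are both a plane with $b$ holes. So assume $r\geq1$.

Consider the closed disc $D=[-\infty,\infty]^2$ and its boundary arcs $A_i=[2i,2i+1]\times\{\infty\}$, $1\leq i\leq2r$. Take $r$ rectangular bands, and cut $b$ holes in the interior of the first. Number the $2r$ short sides. For a permutation $\sigma$, glue the $i$-th short side to $A_{\sigma(i)}$. We parametrize the short sides once and for all so that all bands are untwisted if $X$ is orientable, and all are twisted if not. Delete every boundary circle except those of the $b$ holes, and call the resulting surface $X_\sigma$.

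Both $X$ and $Y$ are of the form $X_\sigma$. To see this, label each $A_i$ by the band attached to it and read the labels along $\partial D$. With untwisted bands, the word
\[
(a_1a_1'a_1a_1')\cdots(a_ga_g'a_ga_g')\,(c_1c_1)\cdots(c_{n-1}c_{n-1})
\]
gives the orientable surface of genus $g$ with $n$ punctures. With twisted bands, the word
\[
(a_1\cdots a_na_1\cdots a_n)\,(c_1c_1)\cdots(c_{g-1}c_{g-1})
\]
gives the non-orientable one: the first block is an $n$-times punctured projective plane, and each later block adds a crosscap.

Now $X_\sigma$ is the union of two open sets. One is $\RR^2$. The other is the space $B$ formed by the bands, without their long sides, and with a copy of $E$ attached along each short side. The space $B$ does not depend on $\sigma$. The intersection of the two open sets consists of the $2r$ copies of $E$, and the $i$-th copy is embedded in $\RR^2$ by $e_{\sigma(i)}$. By descent, $\Shv(X_\sigma;\ZZ)$ is the pullback of
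\[
\Shv(\RR^2;\ZZ)\xrightarrow{\ (e_{\sigma(i)}^*)_i\ }\prod_{i=1}^{2r}\Shv(E;\ZZ)\longleftarrow\Shv(B;\ZZ).
\]
Lemma~\ref{lem:permute} identifies this diagram with the one for $\sigma=\id$. Hence $\Shv(X_\sigma;\ZZ)$ is independent of $\sigma$.
\end{proof}

\begin{rmk}\label{rmk:error}
In \cite{Harr}, punctures are counted by means of \cite[Thm~A]{Harr}, which identifies the Tate--Hochschild cohomology of $\Shv(X;k)$ with a shift of the chains at infinity of $X$. That theorem fails for $X=S^1$, which has no homology at infinity. Let $N_\varepsilon\subseteq S^1\times S^1$ be the closed $\varepsilon$-neighborhood of $\Delta$. The invariant in question is the cofiber of
\[
\colim_{\varepsilon\to0}\Hom(k_\Delta,k_{N_\varepsilon})\longrightarrow\Hom(k_\Delta,k_\Delta).
\]
The identity of $k_\Delta$ is not in the image, since $k_{N_\varepsilon}$ has no non-zero section supported on $\Delta$. So the cofiber is non-zero. The proof in \cite{Harr} replaces the target of this map by $\Hom(k_\Delta,k_{X\times X})$.
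\end{rmk}

\section{The Gorenstein locus}
In this section $k$ is a field and $X$ is a polyhedron. As in \cite{Harr}, we call $F$ \emph{regular} if \eqref{eq:regular} is an equivalence for all $G$. The regular sheaves make up what Harr calls the \emph{Gorenstein locus}.

\subsection{Recollection on the dualizing sheaf}
Fix a triangulation. The sheaf $\omega_X$ is constant on each open simplex, and its stalks compute local homology. Thus at a point $x$ of an open $p$-simplex $\tau$ we have
\begin{equation}\label{eq:stalk}
\omega_{X,x}\simeq\widetilde{\mathrm C}_\bullet(\Lk\tau;k)[p+1],
\end{equation}
where $\widetilde{\mathrm C}_\bullet(\varnothing;k)=k[-1]$. If $x$ is a vertex with open star $\St x$, then $\Gamma(\St x,\omega_X)\to\omega_{X,x}$ is an equivalence; see \cite[\S8.1]{KS}.

\subsection{Regular sheaves}
\begin{proof}[Proof of Theorem~\ref{B}]
Write $\omega=\omega_X$. If $F$ is supported on $X^\circ$, then so is $\omega\otimes F$. Both sides of \eqref{eq:regular} can then be computed on $X^\circ$, where $\omega$ is invertible. So $F$ is regular.

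Conversely, let $F$ be regular. For a closed embedding $a\colon Z\to X$, put
\[
C_a=\cofib\bigl(k_Z\to\shEnd(a^*\omega)\bigr).
\]
Taking $G=a_*k_Z$ in \eqref{eq:regular}, and using adjunction and the projection formula, we get
\begin{equation}\label{eq:test}
\Hom(a^*F,C_a)\simeq0.
\end{equation}
When $Z$ is a point $z$, this says that $F_z\simeq0$ or $\omega_z$ is one-dimensional.

Suppose $F_x\not\simeq0$, so that $\omega_x$ is one-dimensional. Subdivide so that $x$ is a vertex. Let $y\neq x$ be a point of $\St x$, let $a\colon[0,1]\to X$ be the segment from $x$ to $y$, and let $i$ be the inclusion of $0$ in $[0,1]$. The sheaf $W=a^*\omega$ is constant on $(0,1]$. If $\omega_y$ is one-dimensional, then $C_a$ vanishes on $(0,1]$. If not, then $a^*F$ vanishes on $(0,1]$ by the case of a point. Either way \eqref{eq:test} reads $\Hom(F_x,i^!C_a)\simeq0$, so $i^!C_a\simeq0$. Since $i^!k_{[0,1]}\simeq0$ as well, we find
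\[
0\simeq i^!\shEnd(W)\simeq\Hom(\omega_x,i^!W).
\]
Hence $i^!W\simeq0$. But $i^!W$ is the fiber of $\Gamma([0,1],W)\to\Gamma((0,1],W)$, which is the map $\omega_x\simeq\Gamma(\St x,\omega)\to\omega_y$. This map is therefore an equivalence for every $y\in\St x$. So $\omega$ is constant on $\St x$ with one-dimensional stalk, and $x\in X^\circ$.
\end{proof}

\section{Reconstruction of graphs and surfaces}
From now on $k=\QQ$. The category $\Shv(X;k)$ is the full subcategory of $\Shv(X;\ZZ)$ on which every non-zero integer acts invertibly. So an FM pair of polyhedra $(X,Y)$ comes with an equivalence
\[
\Phi\colon\Shv(X;k)\longrightarrow\Shv(Y;k),
\]
and this is all we shall use. Since $\QQ\otimes_{\mathbb S}\QQ\simeq\QQ$, the $k$-linear colimit-preserving functors between such categories are the same as the colimit-preserving functors \cite[\S4.8.2]{HA}. By Theorem~\ref{thm:kernels}, $\Phi$ and $\Phi^{-1}$ have kernels $P$ and $P'$, and conjugation by $\Phi$ is an equivalence
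\[
\Psi\colon\Shv(X\times X;k)\longrightarrow\Shv(Y\times Y;k),\qquad\Psi(K)=P'*K*P.
\]

\begin{defn}
Sheaves $M$ on $X$ and $N$ on $Y$ \emph{correspond}, written $M\sim N$, if $\Psi(\Delta_*M)\simeq\Delta_*N$. Equivalently, $\Phi(M\otimes-)\simeq N\otimes\Phi(-)$.
\end{defn}

\begin{lem}\label{lem:match}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The relation $\sim$ respects shifts and tensor products. If $M\sim N$ and $M'\sim N'$, then $\Ext^*(M,M')\cong\Ext^*(N,N')$, compatibly with composition, cofibers and images of idempotents. In particular, $M\simeq M'$ if and only if $N\simeq N'$.
\item We have $k_X\sim k_Y$, $\ \omega_X\sim\omega_Y$, $\ k_{X^\circ}\sim k_{Y^\circ}$ and $k_{X\setminus X^\circ}\sim k_{Y\setminus Y^\circ}$.
\item If $k_Z\sim k_{Z'}$, with $Z$ and $Z'$ locally closed and locally connected, then there is a bijection $C\mapsto C'$ between their components such that $k_C\sim k_{C'}$.
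\end{enumerate}
\end{lem}
\begin{proof}
(a) The functor $\Delta_*$ is exact and fully faithful, and it takes tensor products to convolutions. The equivalence $\Psi$ preserves convolutions.

(b) The first claim is clear. For a kernel $K$ put $\tr K=\Gamma_c(\Delta^*K)$. If $A$ is a kernel on $Y\times X$ and $B$ is a kernel on $X\times Y$, then base change identifies both $\tr(A*B)$ and $\tr(B*A)$ with $\Gamma_c(X\times Y,A^t\otimes B)$, where $A^t$ is the transpose. Hence
\[
\tr\Psi(K)\simeq\tr(K*P*P')\simeq\tr K,
\]
naturally in $K$. The right adjoint of $\tr$ sends $k$ to $\Delta_*\omega$, the kernel of the Serre functor. Therefore $\omega_X\sim\omega_Y$.

It follows that $\Phi$ carries the regular sheaves on $X$ onto those on $Y$. By Theorem~\ref{B}, the map $k_{X^\circ}\otimes F\to F$ is the coreflection onto regular sheaves, and likewise for $Y$. So the map $k_{X^\circ}\to k_X$ corresponds to $k_{Y^\circ}\to k_Y$, and their cofibers correspond too.

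(c) The components of $Z$ are the primitive idempotents of the ring $\Ext^0(k_Z,k_Z)=H^0(Z;k)$. Now apply (a).
\end{proof}

The next lemma is needed only for the $3$-sphere.
\begin{lem}\label{lem:local-systems}
Suppose that $X$ is a closed Riemannian manifold and $Y$ is compact. If $L$ is a local system of vector spaces on $Y$, of any rank, then $M=\Phi^{-1}L$ is locally constant.
\end{lem}
\begin{proof}
Let $N$ be a closed neighborhood of the diagonal of a compact polyhedron, with projections $q_1$ and $q_2$. A \emph{connection} on a sheaf $F$ over $N$ is a map $q_2^*F\to q_1^*F$ that restricts to the identity on $\Delta$. The map $k_N\to k_\Delta$ induces a map $\Phi_{k_N}F=q_{2*}q_1^*F\to F$. By adjunction, $F$ has a connection over $N$ if and only if this map has a section.

The sheaf $L$ has a connection over some $N\subseteq Y\times Y$. Indeed, the identity is a section of the local system $\mathcal Hom(p_2^*L,p_1^*L)$ over the compact set $\Delta$, so it extends to a neighborhood.

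We transfer this connection to $M$. Let $U=(Y\times Y)\setminus N$. As $\overline U$ misses $\Delta$, the map $\Hom(k_\Delta,G)\to\Hom(k_N,G)$ factors naturally through
\[
H(G)=\fib\bigl(\Gamma(Y\times Y,G)\to\Gamma(\overline U,G|_{\overline U})\bigr).
\]
The functor $H$ preserves filtered colimits because $Y\times Y$ and $\overline U$ are compact. Let $N_\varepsilon\subseteq X\times X$ be the set of pairs at distance at most $\varepsilon$. Then $k_\Delta\simeq\colim_{\varepsilon\to0}k_{N_\varepsilon}$ on $X\times X$, so $k_\Delta\simeq\colim_{\varepsilon\to0}\Psi(k_{N_\varepsilon})$ on $Y\times Y$. For small $\varepsilon$, the class of $\id$ in $H(k_\Delta)$ therefore lifts to $H(\Psi(k_{N_\varepsilon}))$. This gives a factorization
\[
k_N\longrightarrow\Psi(k_{N_\varepsilon})\longrightarrow k_\Delta.
\]
Applying the associated functors to $L$, we see that $\Phi(\Phi_{k_{N_\varepsilon}}M)\to\Phi M$ has a section. Thus $M$ has a connection $\gamma\colon q_2^*M\to q_1^*M$ over $N_\varepsilon$.

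Swapping the factors turns $\gamma$ into a map $\gamma'\colon q_1^*M\to q_2^*M$. For small $\varepsilon$ the fibers of $q_i$ are closed balls, so $q_i^*$ is fully faithful by proper base change. An endomorphism of $q_i^*M$ is then determined by its restriction to $\Delta$. Hence $\gamma\gamma'$ and $\gamma'\gamma$ are identities. Restricting $\gamma$ to $q_1^{-1}(x)$ shows that $M$ is constant on the $\varepsilon$-ball about $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{lem:match}(b) and (c), the components of $X$ and $Y$ correspond, and $\Phi$ restricts to equivalences between their categories of sheaves. So we may assume that $X$ and $Y$ are connected.

\smallskip
(i) Let $d=\dim X$. If $d=1$, then by \eqref{eq:stalk} $X^\circ$ is the set of points of valence two. So for $d=0$ or $1$ the space $X^\circ$ is an orientable $d$-manifold, and $\omega_X\otimes k_{X^\circ}\simeq k_{X^\circ}[d]$. By Lemma~\ref{lem:match} the same formula holds on $Y$. The interior of a maximal $p$-simplex of $Y$ lies in $Y^\circ$ and has dualizing sheaf $k[p]$, so $p=d$. Hence $\dim Y=d$, which settles the case $d=0$.

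Let $d=1$. Call the components of $X^\circ$ \emph{edges} and the points of the discrete set $X\setminus X^\circ$ \emph{nodes}. Lemma~\ref{lem:match} matches the edges $e$ and nodes $v$ of $X$ with those of $Y$, preserving the groups
\[
\Ext^1(k_e,k_e)=H^1(e;k)\qquad\text{and}\qquad\Ext^1(k_v,k_e).
\]
The first tells whether $e$ is a circle or a line. For the second, let $U$ be a small star about $v$. Then $\Hom(k_v,k_e)\simeq\Gamma(U\setminus\{v\},k_e)[-1]$, so $\dim\Ext^1(k_v,k_e)$ is the number of ends of $e$ that converge to $v$. These data determine a graph up to homeomorphism.

\smallskip
\noindent\emph{A step common to \textup{(ii)} and \textup{(iii)}.} Let $X$ be an $n$-manifold with $n=2$ or $3$. Then $X^\circ$ is its interior, and $\omega_X$ is the orientation sheaf of $X^\circ$, shifted by $n$ and extended by zero. So $\omega_X^{\otimes2}\simeq k_{X^\circ}[2n]$, and the same formula holds on $Y$. The stalks of $\omega_Y$ are therefore $k[n]$ on $Y^\circ$ and zero elsewhere. By \eqref{eq:stalk}, the link of a $p$-simplex of $Y$ has the rational homology of $S^{n-p-1}$ or of a point. It follows in turn that:
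\begin{itemize}
\item every maximal simplex has dimension $n$;
\item the link of an $(n-1)$-simplex consists of two points or one;
\item the link of an $(n-2)$-simplex is a connected compact $1$-manifold, that is, a circle or an arc.
\end{itemize}
Moreover, $\Ext^0(k_Y,\omega_Y)$ is dual to $H^0_c(Y;k)$, so it is non-zero exactly when $Y$ is compact. Hence $Y$ is compact if and only if $X$ is.

\smallskip
(ii) We have just seen that $Y$ is a surface, and its boundary is $Y\setminus Y^\circ$. Taking the self-Exts of $k_X\sim k_Y$ and $k_{\partial X}\sim k_{\partial Y}$ gives
\[
H^*(Y;k)\cong H^*(X;k),\qquad H^*(\partial Y;k)\cong H^*(\partial X;k).
\]
So $\partial Y$ consists of $b(X)$ circles, $Y$ has finite Betti numbers, and $\chi(Y)=\chi(X)$. A connected triangulated surface with compact boundary and finite Betti numbers has finite genus and finitely many ends, so it has finite type \cite{Richards}. Finally, $X$ is orientable if and only if $\omega_X\simeq k_{X^\circ}[2]$, and by Lemma~\ref{lem:match} this holds if and only if $Y$ is orientable. A connected compact surface is determined by $\chi$, $b$ and orientability.

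\smallskip
(iii) Here $k_{X\setminus X^\circ}\simeq0$, so $Y^\circ=Y$ and no link is acyclic. The link of a vertex is then a closed surface with the rational homology of $S^2$, hence a sphere. So $Y$ is a closed $3$-manifold. A simply connected closed $3$-manifold is homeomorphic to $S^3$ by Perelman's theorem \cite{MT}. It remains to prove that $\pi_1Y=1$.

Let $L$ be a local system of vector spaces on $Y$. We claim that $M=\Phi^{-1}L$ is constant. By Lemma~\ref{lem:local-systems} it is constant on each closed hemisphere, say with value $V\in\mathrm D(k)$. The two halves are glued along the equator by an invertible element
\[
g\in\Ext^0(V_{S^2},V_{S^2})=\Ext^0(V,V)\oplus\Ext^{-2}(V,V)\,\eta,
\]
where $V_{S^2}$ is the constant sheaf and $\eta$ generates $H^2(S^2;k)$. After changing one trivialization we have $g=1+u\eta$. The map $u\colon V\to V[-2]$ commutes with $g$, so it glues to an element of $\Ext^{-2}(M,M)$ with stalk $u$. But $\Ext^{-2}(M,M)\cong\Ext^{-2}(L,L)=0$. Hence $u=0$ and $M$ is constant.

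In particular $\Phi^{-1}k_Y$ is constant and indecomposable, so it is a shift of $k_X$. As $\Phi$ preserves sums and shifts, it sends constant sheaves to constant sheaves. Therefore every local system $L\simeq\Phi M$ on $Y$ is constant. Taking $L$ to be the regular representation $k[\pi_1Y]$ gives $\pi_1Y=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
By Theorems~\ref{A} and~\ref{C}(ii), the FM partners of a finite type surface are obtained by changing the genus $g$ and the number $n\geq1$ of punctures of each non-compact component, while keeping its orientability, $b$, and $r=1-\chi-b$ fixed. In either case of \eqref{eq:r}, the number $r$ determines $(g,n)$ if and only if $r\leq1$.
\end{proof}

\begin{exam}
Among connected non-compact finite type surfaces without boundary, only the plane, the open annulus and the open M\"obius band are determined by their categories of sheaves. For $r\geq2$, those with Euler characteristic $1-r$ fall into two FM classes: an orientable class with $\lfloor r/2\rfloor+1$ members and a non-orientable class with $r$ members. For $r=2$, the first consists of the thrice-punctured sphere and the once-punctured torus. The second consists of the twice-punctured projective plane and the once-punctured Klein bottle.
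\end{exam}

\end{document}
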